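\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newenvironment{claimproof}
{\par\smallskip\noindent\textit{Proof (Claim).}\ }
{\hfill$\lhd$\par\medskip}

\title{\bf Decomposition Envy-Freeness for Arbitrary Monotone Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A lottery over allocations is \emph{decomposition envy-free (Dec-EF)} if each agent envies each other agent with probability at most $1/2$.
We prove that for any number $n$ of agents with arbitrary monotone preferences over bundles of indivisible goods, there is a Dec-EF lottery whose outcomes allocate all goods and are envy-free up to two goods.
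Envy-freeness up to one good can be guaranteed instead by leaving fewer than $n/2$ goods unallocated.
When each agent receives a single object, we also show that Dec-EF is always compatible with stochastic-dominance efficiency.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fair division studies how to distribute goods among agents with different preferences, as when courses are given to students or an estate is split among heirs.
If the goods are indivisible, envy may be unavoidable.
There are two standard remedies.
One is to keep the envy small, for instance by requiring \emph{envy-freeness up to $k$ goods (EF$k$)}, which says that any envy disappears once $k$ goods are removed from the envied bundle.
An EF1 allocation exists for all monotone preferences \citep{LiptonMaMo04,Budish11}.
The other remedy is to use a lottery, so that the remaining envy does not systematically fall on the same agents.

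The ``best-of-both-worlds'' program seeks to apply both remedies at once.
For additive utilities, \citet{AzizFrSh24} showed that some lottery over EF1 allocations is envy-free in expectation.
The known guarantees become weaker once goods can be substitutes or complements.
For subadditive utilities, \citet{FeldmanMaNa24} obtained a lottery over EF1 allocations that is envy-free in expectation up to a factor of $2$.
For monotone utilities, \citet{KavithaPaVa25} obtained the same factor together with a stronger form of EF1, but their allocations may leave many goods unallocated.

\citet{KawaseSuSu26} recently proposed a different test for lotteries, called \emph{decomposition envy-freeness (Dec-EF)}: for every ordered pair of agents, the first should envy the second in the realized outcome with probability at most $1/2$.
They worked in the random assignment model of \citet{BogomolnaiaMo01}, where each agent receives one object.
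There, they noted that random priority satisfies Dec-EF, and they gave conditions under which an envy-free assignment matrix can be implemented by a Dec-EF lottery.
Further conditions were found by \citet{LiHeLi26}.

Like EF$k$, Dec-EF refers only to how agents rank bundles, so it makes sense for arbitrary preferences and requires no assumption on risk attitudes.
For additive utilities, it is achieved together with EF1 by round-robin with a random picking order.
However, the analysis of round-robin breaks down beyond additivity \citep{BuLiLi23}.
The standard algorithm for monotone preferences is the envy-cycle elimination of \citet{LiptonMaMo04}, and randomizing it in the natural way does not work.

\begin{example}
\label{ex:ece}
Envy-cycle elimination hands out the goods one at a time, each to an agent whom nobody envies, and it rotates bundles along envy cycles when they arise.
Suppose that ties between unenvied agents are broken by a uniformly random order.
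Consider two agents with additive utilities and two goods $g$ and $h$, handed out in this order.
Agent~$1$ values them at $0$ and $1$, and agent~$2$ values them at $1$ and $2$.
If agent~$1$ wins ties, she receives $g$ and becomes envied, so $h$ goes to agent~$2$.
If agent~$2$ wins ties, she receives $g$, remains unenvied, and receives $h$ as well.
No envy cycle arises in either case, and agent~$1$ envies agent~$2$ with probability~$1$.
\end{example}

One would like to imitate random priority, that is, to fix an order of the agents and find an almost envy-free allocation in which nobody envies a later agent.
\citet{BuLiLi23} studied this problem with only two priority classes, and even in that case they left open whether a complete EF1 allocation exists.
They showed that it suffices to leave unallocated fewer goods than the size of the smaller class.
Choosing the two classes at random and giving the leftover goods to distinct members of the upper class then yields a lottery over complete EF2 allocations, with envy probabilities bounded by roughly $3/4$.

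Our main result attains the optimal bound of $1/2$ exactly: for any number of agents with arbitrary monotone preferences, there is a Dec-EF lottery over complete EF2 allocations.
To our knowledge, no earlier result gives an exact ex-ante envy guarantee for complete, almost envy-free allocations in this generality.
The proof does not try to enforce an entire priority order.
We enforce the order on the later half of the agents and let the earlier half, which absorbs the leftover goods, end up in an order that we cannot control.
The next allocation then enforces the reverse of that order, and repeating this cancels every bias.

The result falls short of EF1 by one good.
We obtain EF1 only by leaving fewer than $n/2$ goods unallocated, where $n$ is the number of agents, and Example~\ref{ex:barrier} shows why our method stops there.
In Section~\ref{sec:relations}, we return to random assignment and show that Dec-EF is always compatible with stochastic-dominance efficiency.

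\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be a set of $n\ge 2$ agents and $M$ a set of $m$ goods.
A \emph{bundle} is a subset of~$M$.
Each agent $i$ has a complete and transitive preference $\succeq_i$ over bundles, with strict part $\succ_i$.
Our only assumption is \emph{monotonicity}: $T\succeq_i S$ whenever $S\subseteq T$.
Algorithms access the preferences through \emph{comparisons}, each of which asks an agent to rank two bundles.

An \emph{allocation} is a tuple $A=(A_1,\dots,A_n)$ of disjoint bundles, and it is \emph{complete} if their union is~$M$.
Agent~$i$ \emph{envies} agent~$j$ in $A$ if $A_j\succ_i A_i$.
An agent is \emph{unenvied} if nobody envies her.
A \emph{lottery} is a probability distribution over allocations.

\begin{definition}
An allocation $A$ satisfies \emph{envy-freeness up to $k$ goods (EF$k$)} if for all $i,j\in N$, there is a set $X\subseteq A_j$ with $|X|\le k$ and $A_i\succeq_i A_j\setminus X$.
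\end{definition}

\begin{definition}[\citealp{KawaseSuSu26}]
A lottery satisfies \emph{decomposition envy-freeness (Dec-EF)} if for all distinct $i,j\in N$, the allocations in which $i$ envies $j$ have total probability at most $1/2$.
\end{definition}

For no value of $n$ can the constant $1/2$ be lowered for lotteries over complete EF2 allocations.
To see this, let $m\ge 2n-1$ and let all agents have the same preference, with no two bundles tied.
In a complete EF2 allocation no bundle is empty, since otherwise every bundle would contain at most two goods and at most $2n-2$ goods would be allocated.
Hence, among any two agents, one always envies the other.

We will verify EF$k$ through a slightly stronger property.
A bundle $S$ is \emph{$k$-safe} for an allocation $A$ if there is a set $X\subseteq S$ with $|X|\le k$ such that $A_i\succeq_i S\setminus X$ for every $i\in N$.
If all bundles of $A$ are $k$-safe for $A$, then $A$ satisfies EF$k$.
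The bundle $A_j$ is $0$-safe for $A$ exactly when $j$ is unenvied.

\begin{proposition}
\label{prop:safe}
Let $A$ and $A'$ be allocations with $A'_i\succeq_i A_i$ for every $i\in N$.
If $S$ is $k$-safe for $A$ and $T$ is a set of at most $\ell$ goods, then $S\cup T$ is $(k+\ell)$-safe for $A'$.
\end{proposition}

\begin{proof}
Let $X$ witness that $S$ is $k$-safe for $A$.
For every agent $i$, monotonicity gives
\[
A'_i\succeq_i A_i\succeq_i S\setminus X\succeq_i (S\cup T)\setminus(X\cup T),
\]
and $|X\cup T|\le k+\ell$.
\end{proof}

An \emph{order} is a linear order of the agents.
An allocation \emph{respects} an order if no agent envies an agent who comes later in it.
The following observation is the argument that \citet{KawaseSuSu26} used for random priority.

\begin{proposition}
\label{prop:orders}
Let $(A,\tau)$ be a random pair in which the allocation $A$ always respects the order~$\tau$.
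If each agent precedes each other agent in $\tau$ with probability $1/2$, then the distribution of $A$ satisfies Dec-EF.
\end{proposition}

\begin{proof}
Agent $i$ can envy agent $j$ only when $j$ precedes $i$.
\end{proof}

\section{Main Results}

We first establish existence and then turn to computation.

\begin{theorem}
\label{thm:main}
For every instance with monotone preferences, there exist
\begin{enumerate}[(a)]
\item a Dec-EF lottery over complete EF2 allocations, and
\item a Dec-EF lottery over EF1 allocations, each of which leaves fewer than $n/2$ goods unallocated.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof has three steps.
We find an allocation that respects a given order and leaves few goods over.
We then place these goods while disturbing only an initial segment of the order.
Finally, we combine the resulting allocations into a lottery.

The first step uses the idea of \citet{ChaudhuryKaMe21}, also employed by \citet{BuLiLi23}, of adding distinct goods to several unenvied bundles in order to close a cycle.
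To preserve a full order, we offer each bundle to the earliest agent who wants it.

\begin{claim}
\label{claim:partial}
For every order $\sigma$, there is an allocation $A$ such that $A$ respects $\sigma$, every bundle of $A$ is $1$-safe for $A$, and the number of unallocated goods is smaller than the number of unenvied agents.
\end{claim}

\begin{claimproof}
Rename the agents so that $\sigma=(1,\dots,n)$.
The allocation with all bundles empty has the first two properties.
We show that if an allocation $A$ has the first two properties but not the third, then some allocation $A'$ has the first two properties and allocates more goods.
The claim follows after at most $m$ such updates.

Let $S$ be the set of unenvied agents in $A$.
Since at least $|S|$ goods are unallocated, we can choose distinct unallocated goods $g_j$ for $j\in S$.
For each agent $j$, define
\[
B_j=\begin{cases}
A_j\cup\{g_j\} & \text{if } j\in S,\\
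A_j & \text{if } j\notin S,
\end{cases}
\qquad\qquad
W_j=\{i\in N: B_j\succ_i A_i\}.
\]
Let $f(j)$ be the smallest element of $W_j\cup\{j\}$ if $j\in S$, and the smallest element of $W_j$ if $j\notin S$.
In the latter case $W_j$ is nonempty because $j$ is envied.
The function $f\colon N\to N$ has the following properties.
\begin{enumerate}[(i)]
\item For every $j$, we have $B_j\succeq_{f(j)} A_{f(j)}$.
This is clear if $f(j)\in W_j$.
Otherwise $f(j)=j$, and it follows from monotonicity.
\item For every $j$ and every $i<f(j)$, we have $A_i\succeq_i B_j$, since $i\notin W_j$.
\item For every $j\notin S$, we have $f(j)>j$, since $f(j)$ envies $j$ and $A$ respects $\sigma$.
\end{enumerate}

Let $C$ be a cycle of $f$, possibly of length one, so that $f$ permutes $C$.
Define $A'_{f(j)}=B_j$ for $j\in C$ and $A'_i=A_i$ for $i\notin C$.
The sets $B_1,\dots,B_n$ are disjoint, so $A'$ is an allocation.
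By (iii), the cycle contains an agent of $S$, so $A'$ allocates more goods than $A$.
By (i), we have $A'_i\succeq_i A_i$ for all~$i$.

Each bundle of $A'$ is either a bundle of $A$, or a $0$-safe bundle of $A$ with one good added.
By Proposition~\ref{prop:safe}, it is $1$-safe for $A'$.

It remains to check that $A'$ respects $\sigma$.
Take agents $i<h$.
If $h\notin C$, then $A'_i\succeq_i A_i\succeq_i A_h=A'_h$.
If $h\in C$, then $h=f(j)$ for some $j\in C$, and (ii) gives $A'_i\succeq_i A_i\succeq_i B_j=A'_h$.
\end{claimproof}

\begin{claim}
\label{claim:complete}
Let $\sigma$ be an order, let $1\le p\le n$, and let $k\ge 1$.
There exist an EF$k$ allocation and an order $\tau$ such that
\begin{itemize}
\item the allocation respects $\tau$;
\item $\tau$ is obtained from $\sigma$ by rearranging the first $p$ agents; and
\item at most $\max\{0,\,n-1-kp\}$ goods are unallocated.
\end{itemize}
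\end{claim}

\begin{claimproof}
Let $P$ consist of the first $p$ agents of $\sigma$, and let $Q=N\setminus P$.
Take the allocation $A$ from Claim~\ref{claim:partial}.
Let $s_P$ and $s_Q$ be the numbers of unenvied agents in $P$ and $Q$, so that at most $s_P+s_Q-1$ goods are unallocated.

Distribute as many of these goods as possible within $P$, giving at most $k$ goods to each unenvied agent and at most $k-1$ goods to each envied agent.
There is room for $s_P+(k-1)p$ goods.
Hence, if any goods remain, their number is at most
\[
(s_P+s_Q-1)-\bigl(s_P+(k-1)p\bigr)\le (n-p)-1-(k-1)p=n-1-kp.
\]

Next, reassign the enlarged bundles within $P$ by top trading cycles \citep{ShapleySc74}.
Explicitly, start with $R=P$.
Each agent of $R$ points to an agent of $R$ who holds a bundle that she likes best among those held in $R$.
Choose a cycle, give each agent on it the bundle that she points to, remove these agents from $R$, and repeat until $R$ is empty.
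Call the resulting allocation $A'$.
Let $\tau$ list the agents of $P$ in order of removal, breaking ties arbitrarily, followed by the agents of $Q$ in the order~$\sigma$.

An agent of $P$ holds her enlarged bundle until she is removed, so she ends with a bundle at least as good.
Thus $A'_i\succeq_i A_i$ for every $i\in N$.
Each bundle of $A'$ is a $0$-safe bundle of $A$ with at most $k$ goods added, or a $1$-safe bundle of $A$ with at most $k-1$ goods added.
By Proposition~\ref{prop:safe}, $A'$ satisfies EF$k$.

Finally, suppose that $i$ precedes $j$ in $\tau$.
If $j\in Q$, then $i$ also precedes $j$ in $\sigma$, and so $A'_i\succeq_i A_i\succeq_i A_j=A'_j$.
If $j\in P$, then $i\in P$ and the bundle $A'_j$ was still held in $R$ when $i$ was removed, so again $A'_i\succeq_i A'_j$.
Hence $A'$ respects $\tau$.
\end{claimproof}

We now construct the lottery.
Let $k=2$ for part (a) and $k=1$ for part (b).
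Partition $N$ into two \emph{halves} $N_1$ and $N_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
We say that a half \emph{leads} an order if all of its agents precede all agents of the other half.

Fix a way of making the arbitrary choices in Claims~\ref{claim:partial} and~\ref{claim:complete}, so that their output is a function of their input.
Let $\sigma_1$ be any order led by $N_1$.
For $t=1,2,\dots$, do the following.
\begin{enumerate}
\item Apply Claim~\ref{claim:complete} to $\sigma_t$, with $p$ equal to the size of its leading half.
Denote the resulting allocation and order by $A^t$ and $\tau_t$.
\item Let $\sigma_{t+1}$ be the reverse of $\tau_t$.
\end{enumerate}
The order $\tau_t$ has the same leading half as $\sigma_t$, so $\sigma_{t+1}$ is led by the other half.
Thus $N_1$ leads at odd steps and $N_2$ leads at even steps.

At every step, $p\ge\lfloor n/2\rfloor\ge (n-1)/2$.
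For $k=2$, we have $n-1-2p\le 0$, so every $A^t$ is a complete EF2 allocation.
For $k=1$, every $A^t$ is an EF1 allocation with at most $n-1-p<n/2$ unallocated goods.

\begin{claim}
\label{claim:cancel}
Let $i$ and $j$ be distinct agents.
If $\{i,j\}\not\subseteq N_2$, then $\tau_t$ and $\tau_{t+1}$ rank $i$ and $j$ in opposite ways for every odd $t$.
If $\{i,j\}\subseteq N_2$, the same holds for every even $t$.
\end{claim}

\begin{claimproof}
In both cases, $\{i,j\}$ is not contained in the half that leads at step $t+1$.
Since $\tau_{t+1}$ differs from $\sigma_{t+1}$ only within this half, it ranks $i$ and $j$ in the same way as $\sigma_{t+1}$, which is the reverse of $\tau_t$.
\end{claimproof}

There are finitely many orders, and $\sigma_t$ determines $A^t$, $\tau_t$, and $\sigma_{t+1}$.
Hence there are positive integers $a$ and $L$ such that $(A^{t+L},\tau_{t+L})=(A^t,\tau_t)$ for all $t\ge a$.
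Because the leading halves alternate, $L$ is even.
Choose $t$ uniformly at random from $\{a,\dots,a+L-1\}$ and output $A^t$.

Fix distinct agents $i$ and $j$.
By periodicity, the distribution of $(A^t,\tau_t)$ is unchanged if $t$ is drawn from $\{a+1,\dots,a+L\}$ instead.
We may therefore assume that the window of $L$ steps begins with the parity that Claim~\ref{claim:cancel} specifies for $i$ and $j$.
The window then splits into $L/2$ pairs of consecutive steps, and $i$ precedes $j$ in exactly one step of each pair.
So $i$ precedes $j$ in $\tau_t$ with probability $1/2$.
By Proposition~\ref{prop:orders}, the lottery satisfies Dec-EF.
\end{proof}

The next example illustrates the last step of the proof.

\begin{example}
Let $N_1=\{1,2\}$ and $N_2=\{3,4\}$.
Suppose that Claim~\ref{claim:complete} is consistently biased: whichever half leads, it comes out sorted in increasing order.
Starting from $\sigma_1=(1,2,3,4)$, we obtain the following sequence.
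\[
\begin{array}{c|cccc}
t & 1 & 2 & 3 & 4\\ \hline
\sigma_t & (1,2,3,4) & (4,3,2,1) & (1,2,4,3) & (3,4,2,1)\\
\tau_t & (1,2,3,4) & (3,4,2,1) & (1,2,4,3) & (3,4,2,1)
\end{array}
\]
An order and its reverse are not enough, since agent $3$ precedes agent $4$ in both $\tau_1$ and $\tau_2$.
However, $\sigma_5=\sigma_3$, and the uniform lottery over $A^3$ and $A^4$ satisfies Dec-EF.
\end{example}

The period $L$ may be long, but few allocations are needed in the end.

\begin{corollary}
Each lottery in Theorem~\ref{thm:main} can be chosen to use at most $\binom n2+1$ allocations.
\end{corollary}

\begin{proof}
Represent $\tau_t$ by the vector in $\{0,1\}^{\binom n2}$ that records, for each $i<j$, whether $i$ precedes $j$.
The proof of Theorem~\ref{thm:main} writes $(1/2,\dots,1/2)$ as a convex combination of these vectors.
By Carath\'eodory's theorem, $\binom n2+1$ of them suffice, and Proposition~\ref{prop:orders} applies to the corresponding lottery.
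\end{proof}

The sequence repeats within $n!+1$ steps, so an exact lottery can be computed in polynomial time for every fixed $n$.
For general $n$, stopping early gives an approximation whose error does not depend on the size of the instance.

\begin{theorem}
\label{thm:algorithm}
For every positive integer $T$, one can compute $2T$ complete EF2 allocations such that, under the uniform lottery over them, each agent envies each other agent with probability at most $\frac12+\frac1{2T}$.
The computation takes time polynomial in $n$, $m$, and $T$, and uses $O(T(mn^2+n^3))$ comparisons.
The same holds for EF1 allocations that leave fewer than $n/2$ goods unallocated.
\end{theorem}

\begin{proof}
Take $A^1,\dots,A^{2T}$ from the proof of Theorem~\ref{thm:main}.
Each step consists of at most $m$ updates with $O(n^2)$ comparisons each, followed by at most $n$ rounds of top trading cycles with $O(n^2)$ comparisons each.

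Fix distinct agents $i$ and $j$, and apply Claim~\ref{claim:cancel}.
If $\{i,j\}\not\subseteq N_2$, then $j$ precedes $i$ in exactly $T$ of the orders $\tau_1,\dots,\tau_{2T}$.
Otherwise, $j$ precedes $i$ in exactly $T-1$ of $\tau_2,\dots,\tau_{2T-1}$, and thus in at most $T+1$ orders in total.
Agent $i$ can envy agent $j$ only at these steps.
\end{proof}

We do not know whether EF2 can be replaced by EF1 in Theorem~\ref{thm:main}(a).
The following example shows that this cannot be achieved by completing an arbitrary partial allocation, even one with no envy and only $n-1$ unallocated goods.

\begin{example}
\label{ex:barrier}
Let $n\ge 3$, and read the agents' indices modulo $n$.
The goods form $n$ disjoint pairs $C_1,\dots,C_n$ and a further set $Z$ of size $n-1$.
Agent $i$ has the monotone utility function
\[
v_i(S)=\begin{cases}
2 & \text{if $S$ meets both $C_{i+1}$ and $Z$},\\
1 & \text{if the first case fails and $S$ meets $C_i$},\\
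0 & \text{otherwise.}
\end{cases}
\]
The allocation $(C_1,\dots,C_n)$ has no envy.
Consider any complete EF1 allocation obtained from it by adding the goods of $Z$ to the bundles and then permuting the bundles arbitrarily.

The bundle containing $C_i$ is worth at least $1$ to agent $i$ even after one good is removed.
So agent $i$ must hold either this bundle, or the bundle containing $C_{i+1}$ provided that the latter meets $Z$.
Some bundle, say the one containing $C_j$, has no good of $Z$.
Then agent $j-1$ holds $C_{j-1}$, which forces agent $j-2$ to hold $C_{j-2}$, and so on.
Thus every agent $i$ holds $C_i$ and has utility $1$.

If agent $i+1$ held two goods of $Z$, then agent $i$ would value her bundle at $2$ after the removal of any one good, contradicting EF1.
Hence $n-1$ agents each hold one good of $Z$, and each of them is envied by her predecessor.
Under any lottery over such allocations, some agent $i$ therefore envies agent $i+1$ with probability at least $\frac{n-1}{n}>\frac12$.
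\end{example}

\section{Relations to Other Notions}
\label{sec:relations}

We conclude by comparing Dec-EF with envy-freeness in expectation and with efficiency.

The examples of \citet{KawaseSuSu26} show that neither of Dec-EF and envy-freeness in expectation implies the other, even when each agent receives one object.
In particular, Theorem~\ref{thm:main} makes no claim about expected utilities.

For efficiency, consider first the random assignment model.
There are $n$ objects, each agent ranks them strictly, and each agent receives exactly one of them.
A lottery induces an \emph{assignment matrix} $P$, where $P_{io}$ is the probability that agent $i$ receives object $o$, and the lottery is called a \emph{decomposition} of $P$.
The matrix is \emph{SD-efficient} if no other assignment matrix gives every agent a distribution that weakly stochastically dominates her row of $P$.
Write $o\rhd_P o'$ if some agent $i$ has $o\succ_i o'$ and $P_{io'}>0$.
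\citet[Lemma~3]{BogomolnaiaMo01} proved that $P$ is SD-efficient if and only if the relation $\rhd_P$ is acyclic.
The matrix satisfies \emph{equal treatment of equals} if agents with the same preference have the same row.

Random priority satisfies Dec-EF but may fail SD-efficiency.
\citet{KawaseSuSu26} pointed out that the two properties would be compatible if the outcome of the probabilistic serial rule always had a Dec-EF decomposition.
We do not settle whether it does, but the compatibility holds regardless.

\begin{theorem}
\label{thm:efficient}
Every random assignment instance has an SD-efficient assignment matrix all of whose decompositions satisfy Dec-EF.
Every instance also has a Dec-EF lottery whose assignment matrix satisfies both SD-efficiency and equal treatment of equals.
\end{theorem}

\begin{proof}
Make two copies of each object, and let the agents pick in the sequence $1,2,\dots,n,n,\dots,2,1$.
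At her turn, an agent takes a copy of her favorite object among those with a copy remaining.
Let $P_{io}$ be half the number of copies of $o$ taken by agent $i$.
All rows and columns of $P$ sum to $1$, so $P$ has a decomposition by the Birkhoff--von Neumann theorem.

Let $t(o)$ be the turn at which the last copy of $o$ is taken.
If $o\rhd_P o'$, then some agent took $o'$ at a turn when $o$ was already exhausted, so $t(o)<t(o')$.
Hence $\rhd_P$ is acyclic and $P$ is SD-efficient.

Consider any decomposition of $P$ and any agents $i<j$.
Both turns of $j$ lie between the two turns of~$i$, and an agent weakly prefers the object that she takes at a turn to every object taken later.
With probability at least $1/2$, agent $i$ receives the object from her first turn.
In this event, the object of $j$ was taken at a later turn, so $i$ does not envy $j$.
Likewise, with probability at least $1/2$, agent $i$ receives the object from her second turn.
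In this event, $j$ took her own object at an earlier turn, so $j$ does not envy $i$.
This proves the first statement.

For the second statement, draw an assignment from a decomposition of $P$.
Then, within each group of agents who share a preference, permute their objects uniformly at random.
For each fixed choice of permutations, we have only renamed agents with equal preferences, so the lottery remains Dec-EF and the relation $\rhd_P$ is unchanged.
Averaging over the permutations preserves both facts and makes the rows within each group equal.
\end{proof}

When agents receive bundles, a strong form of efficiency cannot be added to Theorem~\ref{thm:main}.
For additive utilities, a complete allocation is \emph{fractionally Pareto optimal} if no division of the goods into fractions makes some agent better off and no agent worse off.
The next example extends the two-good instance that \citet{AzizFrSh24} used for ex-ante proportionality.

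\begin{example}
Fix $k\ge 1$.
There are two agents with additive utilities, $k$ small goods worth $1$ to each agent, and one large good worth $k+1$ to agent $1$ and $k+2$ to agent $2$.
Consider a complete allocation that is EF$k$ and fractionally Pareto optimal, and suppose that agent $1$ holds the large good.
If agent $2$ held a small good, then exchanging it for a $\frac1{k+1}$ fraction of the large good would benefit agent $2$ without hurting agent $1$.
So agent $1$ holds all $k+1$ goods, which contradicts EF$k$.
Hence agent $2$ holds the large good, and agent $1$ envies her.
It follows that no lottery over such allocations satisfies Dec-EF.
\end{example}

\end{document}
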